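\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of Asymptotic Normality\\ for Binary Matrix Completion under the Rasch Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Chen, Li, Ouyang and Xu on the asymptotic normality of linear forms of the maximum likelihood estimator for a partially observed Rasch matrix. As printed, the theorem is false: its conditions admit designs on which the estimator never exists. The original argument relies on two lower bounds that do not follow from those conditions, one on the spectral gap of the design and one on the variance of the linear form. We state both as hypotheses, show that neither can be deleted, and prove the theorem with all its rate conditions unchanged. The proof has two steps. Estimating each parameter as if the others were known gives a vector that nearly solves the likelihood equations, and any such vector is uniformly close to the maximum likelihood estimator. No matrix inversion, fixed point theorem or leave-one-out analysis is needed.
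\end{abstract}

\section{Introduction}

Binary matrix completion aims to learn the success probabilities of a matrix of zeros and ones from a subset of its entries. In applications such as the linking of test forms, the subset is fixed by design, and one wants confidence intervals as well as point estimates. \citet{CLOX} studied this problem under the Rasch model. Their main theorem says that linear forms of the maximum likelihood estimator are asymptotically normal, with a variance that involves only the diagonal of the Fisher information. Their proof extends the analysis of complete matrices by \citet{Haberman}. It uses thirteen lemmas, the Kantorovich fixed point theorem in four different norms, and a three-way decomposition to approximate the variance.

Other methods have been developed for this model and for the Bradley--Terry model, which contains it. For random designs, \citet{GSZ} and \citet{Peng} use leave-one-out analysis, and \citet{HTX} use a spectral expansion of the inverse information matrix. For fixed designs, the closest result we know is that of \citet{HLX}, who build on \citet{Chen}. They take one step from the true parameter, preconditioned by the pseudoinverse of the information matrix. They then localize the estimator with a surrogate likelihood, and bound the remainder through an $\ell_1$ estimate for electrical potentials. This gives normality of pairwise differences, with an effective resistance as the variance. For two columns of a complete $N\times J$ matrix with $N\ge J$, their sufficient condition reads $J^{-2}N(\log N)^4\to0$, whereas \citet{CLOX} require only $J^{-2}N(\log N)^2\to0$.

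In this note, we give a short proof that reaches the latter rate and produces the diagonal variance formula directly. The statement first needs a correction, because Examples~\ref{ex:bridge} and~\ref{ex:mean} below refute it in its printed form. We add, as Condition~\ref{c5}, two lower bounds that the original proof uses but that its hypotheses do not imply. The first holds for the block designs and random designs of that paper. The second is automatic for any fixed nonzero linear form. No other hypothesis is strengthened, and several turn out to be unnecessary.

Specifically, we compare the maximum likelihood estimator with an \emph{oracle vector}, each coordinate of which is the maximum likelihood estimator of one parameter when all the others are known. The oracle errors of distinct rows are independent, as are those of distinct columns. They therefore average out in every likelihood equation, and the oracle vector has a small score. A deterministic lemma then turns a small score into a small uniform distance from the maximizer. Existence, consistency and the linear expansion follow together.

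The deterministic lemma uses the truncation method of \citet{Stampacchia}. Level sets of the estimation error appear in the consistency proofs of \citet{SY}, \citet{HYTC} and \citet{HXC}. Closest to our use of them, \citet{YM} prove consistency by showing that level sets shrink geometrically away from a median, and \citet{HLX} combine truncation with a spectral gap to bound potentials. The leading term of our expansion is that of \citet{GSZ}. What shortens the proof is to apply the level-set argument to the difference between the estimator and the oracle vector, where it is already accurate enough to give the limiting distribution.

Section~\ref{sec:model} fixes the model, Section~\ref{sec:inf} states the results and counterexamples, and Section~\ref{sec:disc} comments on their scope. Appendix A derives the theorems from two lemmas, which are proved in Appendix B.

We write $a_N\lesssim b_N$ for $a_N=O(b_N)$, $a_N\ll b_N$ for $a_N=o(b_N)$, and $a_N\asymp b_N$ when each sequence is of the order of the other. Implied constants are uniform over rows and columns. For a vector $r$, let $\osc(r)=\max_u r_u-\min_u r_u$.

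\section{Model and Estimation}\label{sec:model}

Let $Z=(z_{ij})$ be a fixed $N\times J$ binary matrix, and let $\psi(t)=e^t/(1+e^t)$. For the pairs with $z_{ij}=1$, we observe independent Bernoulli variables $Y_{ij}$ with means $\psi(m_{ij})$, where $m_{ij}=\theta_i-\beta_j$ and $\sum_i\theta_i=0$. Put $M=(m_{ij})$ and $x=(\theta,\beta)$, and mark true values by a star. The estimator $\hat x=(\hat\theta,\hat\beta)$ maximizes
\[
l(x)=\sum_{i,j:\,z_{ij}=1}\big[Y_{ij}(\theta_i-\beta_j)-\log\{1+\exp(\theta_i-\beta_j)\}\big]
\]
subject to $\sum_i\theta_i=0$, and $\hat m_{ij}=\hat\theta_i-\hat\beta_j$. The function $l$ is concave and is unchanged when a constant is added to all coordinates.

It is convenient to treat rows and columns alike. Let $V$ consist of $N$ row nodes and $J$ column nodes, with one edge for each observed entry. Write $\mathcal E$ for the edge set, $u\sim v$ for adjacency, $d_u$ for the degree of $u$, and $\vol(A)=\sum_{u\in A}d_u$. If $u$ is row $i$ and $v$ is column $j$, set $Y_{uv}=Y_{ij}$ and $Y_{vu}=1-Y_{ij}$. Since $\psi(-t)=1-\psi(t)$, the score $F=\nabla l$ has coordinates
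\[
F_u(x)=\sum_{v\sim u}\{Y_{uv}-\psi(x_u-x_v)\},\qquad u\in V.
\]
Define
\[
m^*_{uv}=x_u^*-x_v^*,\qquad \sigma_{uv}^2=\psi'(m^*_{uv}),\qquad
D_u=\sum_{v\sim u}\sigma_{uv}^2,\qquad \eta_u=\frac{F_u(x^*)}{D_u}.
\]
Thus $D_u$ is the Fisher information for $x_u$ when the other parameters are known. It is denoted by $\sigma_{i+}^2$ or $\sigma_{+j}^2$ in \citet{CLOX}. The variable $\eta_u$ has mean zero and variance $1/D_u$.

\section{Statistical Inference}\label{sec:inf}

Consider a linear form $g(M)=w_g^T\theta+\tilde w_g^T\beta=a^Tx$ with weights $a=(w_g,\tilde w_g)\ne0$. Let
\[
\tilde\sigma^2(g)=\sum_{u\in V}a_u^2/D_u,
\]
and let $\hat\sigma^2(g)$ be the same expression with $\hat x$ in place of $x^*$. Denote the smallest and largest row degrees by $J_*$ and $J^*$, and the smallest and largest column degrees by $N_*$ and $N^*$. As in \citet{CLOX}, limits are taken as $N,J\to\infty$, with $N\ge J$, $J_*\lesssim N_*$ and $J^*\lesssim N^*$ throughout. Their four conditions are the following.

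\begin{condition}\label{c1}
$\|x^*\|_\infty<c$ for a constant $c$.
\end{condition}
\begin{condition}\label{c2}
The graph $(V,\mathcal E)$ is connected.
\end{condition}
\begin{condition}\label{c3}
(a) $J_*^{-1}\log N\to0$; (b) $N_*J_*/N\to\infty$ and $J_*^2/J\to\infty$; (c) $N_*\asymp N^*$.
\end{condition}
\begin{condition}\label{c4}
(a) $J_*^{-2}N_*(\log N)^2\to0$; (b) $N_*^{-1/2}\log J\to0$; (c) $J_*\asymp J^*$.
\end{condition}

Their main theorem asserts that these conditions, together with $\|a\|_1\lesssim1$, imply
\begin{equation}\label{eq:clt}
\frac{g(\hat M)-g(M^*)}{\tilde\sigma(g)}\to N(0,1)
\quad\text{and}\quad
\frac{g(\hat M)-g(M^*)}{\hat\sigma(g)}\to N(0,1)
\quad\text{in distribution}.
\end{equation}
Connectedness is too weak for this conclusion.

\begin{example}\label{ex:bridge}
Let $N=J=2n$. Observe the two diagonal $n\times n$ blocks and the entries $(i,n+i)$ for $i\le k$, where $1\le k\ll n$. The graph is connected and every degree is $n$ or $n+1$, so Conditions~\ref{c2}--\ref{c4} hold. Let $e\in\R^V$ equal $1$ on the rows and columns of the first block and $-1$ on those of the second.

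Suppose that $k=1$. Replacing $x$ by $x+te$ preserves $\sum_i\theta_i$ and every term of $l$ except that of the entry $(1,n+1)$, which is strictly monotone in $t$. Hence $l$ has no maximizer, whatever the data. This is an instance of the obstruction described by \citet{Ford}.

For any $k\ll n$, no other estimator has the asserted limit either. Take $g(M)=\theta_1-\theta_{2n}$ and the two parameter values $x^*=\pm n^{-1/2}e$. Then $g(M^*)=\pm2n^{-1/2}$ and $n\tilde\sigma^2(g)\to8$. The two laws of the data differ in only $k$ entries, and their Kullback--Leibler divergence is $O(k/n)$. By Pinsker's inequality, their total variation distance tends to zero. If an estimator $\hat g$ satisfied $\{\hat g-g(M^*)\}/\tilde\sigma(g)\to N(0,1)$ under both laws, then $P(\hat g>0)$ would have the two different limits $\Phi(\pm2^{-1/2})$, where $\Phi$ is the standard normal distribution function. This is a contradiction.
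\end{example}

We measure connectedness by the spectral gap $\lambda$ of the normalized graph Laplacian. This is the largest number such that
\begin{equation}\label{eq:gap}
\sum_{\{u,v\}\in\mathcal E}(f_u-f_v)^2\ \ge\ \lambda\,\min_{b\in\R}\sum_{u\in V}d_u(f_u-b)^2
\qquad\text{for all }f\in\R^V.
\end{equation}
Under Condition~\ref{c2}, $0<\lambda\le2$. The role of $\lambda$ in diagonal variance approximations is known for linear models \citep{JW}.

\begin{condition}\label{c5}
(a) $\lambda\gtrsim1$; (b) $\tilde\sigma^2(g)\gtrsim N_*^{-1}$.
\end{condition}

\begin{remark}
The proof in \citet{CLOX} uses both parts of Condition~\ref{c5}. The lemma in their Appendix B that bounds $\|d''(g)\|_\sigma$ derives a weighted form of \eqref{eq:gap}, with a constant bounded away from zero, after imposing one linear constraint for each row and each column. For a complete matrix these reduce to two centering constraints. With missing entries they can exclude further directions, and the inequality that is needed, under the two centering constraints alone, amounts to (a). The proof of their main theorem also takes the standard deviation to be at least of order $N_*^{-1/2}$ when $w_g=0$, and at least of order $J_*^{-1/2}$ otherwise. Part (b) is the weaker of these two bounds.
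\end{remark}

Under Condition~\ref{c3}(c) we have $D_u\lesssim N_*$, so Condition~\ref{c5}(b) holds whenever $\|a\|_2\gtrsim1$. This covers $\theta_i$, $\beta_j$, $m_{ij}$, differences of two parameters, and every fixed nonzero form. The next proposition verifies Condition~\ref{c5}(a) for the types of design used in the simulations and the test-linking application of \citet{CLOX}. It is not needed for the theorems.

\begin{proposition}\label{prop}
(a) Partition the rows into groups of size at least $\alpha N$ and the columns into groups of size at least $\alpha J$, where $\alpha>0$. Join a row group to a column group when their whole block is observed. If this graph on the groups is connected, then $\lambda\ge\alpha^3/2$.

(b) If the $z_{ij}$ are independent Bernoulli$(p)$ variables with $Jp\gg\log N$, then $\lambda\ge1/128$ with probability tending to one.
\end{proposition}

Our first theorem is a uniform linear expansion. Put
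\[
\epsilon_N=\frac1{J_*}+\Big(\frac{\log N}{N_*J_*}\Big)^{1/2},
\qquad
\rho_N=\frac{\epsilon_N\log N}{\lambda}.
\]

\begin{theorem}\label{thm:exp}
Suppose that Conditions~\ref{c1} and~\ref{c2} hold and that $\rho_N\to0$. Then $\hat x$ exists and is unique with probability tending to one, and
\[
\|\hat x-x^*-\eta\|_\infty=O_p(\rho_N),
\qquad
\|\eta\|_\infty=O_p\big\{(J_*^{-1}\log N)^{1/2}\big\}=o_p(1).
\]
\end{theorem}

The corrected theorem of \citet{CLOX} follows from it.

\begin{theorem}\label{thm:clt}
Under Conditions~\ref{c1}--\ref{c5}, if $\|w_g\|_1$ and $\|\tilde w_g\|_1$ are bounded, then both limits in \eqref{eq:clt} hold. More generally, they hold under Conditions~\ref{c1} and~\ref{c2} whenever
\begin{equation}\label{eq:general}
\|a\|_1\,\rho_N\ll\tilde\sigma(g).
\end{equation}
\end{theorem}

Requirement \eqref{eq:general} does not ask for $N_*\asymp N^*$ or $J_*\asymp J^*$, and it allows $\lambda$ to tend to zero.

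\begin{remark}
Under Condition~\ref{c5}(a), Theorem~\ref{thm:exp} also gives the other two estimation results of \citet{CLOX}. Conditions~\ref{c3}(a) and (b) imply $\rho_N\to0$, and hence uniform consistency. Adding Condition~\ref{c4}(a) gives $\rho_N\ll N_*^{-1/2}$; see \eqref{eq:rate}. The sub-Gaussian bound \eqref{eq:mgf}, with separate union bounds over rows and columns, then yields
\[
\|\hat\theta-\theta^*\|_\infty=O_p\{(J_*^{-1}\log N)^{1/2}\},\qquad
\|\hat\beta-\beta^*\|_\infty=O_p\{(N_*^{-1}\log J)^{1/2}\}.
\]
\end{remark}

Example~\ref{ex:bridge} satisfies everything except Condition~\ref{c5}(a). When the weights may depend on $N$, Condition~\ref{c5}(b) cannot be deleted either.

\begin{example}\label{ex:mean}
Observe a complete $n\times n$ matrix with $\theta_i^*=0$ and $\beta_j^*=-1/n$, and let $g(M)=n^{-2}\sum_{i,j}m_{ij}$. Here $w_{gi}=1/n$ and $\tilde w_{gj}=-1/n$, so $\|a\|_1=2$ and $n^2\tilde\sigma^2(g)\to8$. Conditions~\ref{c1}--\ref{c4} and~\ref{c5}(a) hold, and Theorem~\ref{thm:exp} gives $\max_{i,j}|\hat m_{ij}|^3=o_p(1/n)$. The likelihood equations give $\sum_{i,j}\psi(\hat m_{ij})=\sum_{i,j}Y_{ij}$. Since $\psi(t)=1/2+t/4+O(|t|^3)$,
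\[
n\{g(\hat M)-g(M^*)\}=\frac4n\sum_{i,j}(Y_{ij}-\E Y_{ij})+o_p(1)\to N(0,4).
\]
The first ratio in \eqref{eq:clt} therefore converges to $N(0,1/2)$.
\end{example}

\section{Discussions}\label{sec:disc}

The proof explains why the maximum likelihood estimator has the variance available to someone who knows all the other parameters: under the conditions of the corrected theorem, the two estimators agree to within $o_p(N_*^{-1/2})$ in every coordinate.

The examples show that some hypothesis on the design and some hypothesis on the weights are unavoidable. They do not show that \eqref{eq:general} is necessary, and we do not claim that its dependence on $\lambda$ is optimal. On designs with a severe bottleneck the diagonal formula itself fails, and a variance based on effective resistances, as in \citet{HLX}, is the natural replacement.

\appendix
\section*{Appendix A: Proof of Theorems and Proposition}

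Let $\kappa=\psi'(2c+3)>0$. Then $\psi'\ge\kappa$ on $[-2c-3,\,2c+3]$, and $|\psi''|\le\psi'\le1$ everywhere. Since each edge joins a row to a column,
\begin{equation}\label{eq:deg}
\kappa d_u\le D_u\le d_u,\qquad d_u\gtrsim J_*,\qquad d_ud_v\ge N_*J_*\ \text{ for }u\sim v.
\end{equation}
Since $\lambda\le2$, we also have
\begin{equation}\label{eq:small}
J_*^{-1}\log N+(N_*J_*)^{-1/2}\lesssim\rho_N.
\end{equation}

The first lemma supplies a vector with a small score. The second, which is deterministic, places the estimator near any such vector.

\begin{lemma}\label{lem:oracle}
Suppose that Condition~\ref{c1} holds and that $J_*\gg\log N$. With probability tending to one, $\|\eta\|_\infty^2\lesssim J_*^{-1}\log N$ and there is $y\in\R^V$ such that
\[
\|y\|_\infty\le c+1,\qquad
\|y-x^*-\eta\|_\infty\lesssim J_*^{-1}\log N,\qquad
|F_u(y)|\lesssim\epsilon_Nd_u\ \text{ for all }u.
\]
\end{lemma}

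\begin{lemma}\label{lem:stable}
Suppose that Condition~\ref{c2} holds, that $\|y\|_\infty\le c+1$, and that $|F_u(y)|\le\epsilon d_u$ for all $u$, where $\epsilon>0$. Put $s=4\epsilon/(\kappa\lambda)$ and $K=\lceil\log_2(2NJ)\rceil$. If $2Ks<1$, then $\hat x$ exists, is unique, and satisfies $\osc(\hat x-y)\le2Ks$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By \eqref{eq:small}, $J_*\gg\log N$. Lemma~\ref{lem:oracle} gives the bound on $\eta$ and a vector $y$ to which Lemma~\ref{lem:stable} applies, with $2Ks\lesssim\rho_N\to0$. Hence, with probability tending to one, $\hat x$ exists uniquely and $R=\hat x-x^*-\eta$ satisfies
\[
\osc(R)\le\osc(\hat x-y)+2\|y-x^*-\eta\|_\infty\lesssim\rho_N.
\]
Both $\hat\theta$ and $\theta^*$ sum to zero, so the average $\bar R$ of $R$ over the row nodes is minus the average of $\eta$ over those nodes. The rows are independent, so the latter average has mean zero and variance at most $1/(\kappa NJ_*)\lesssim\rho_N^2$. Therefore $\|R\|_\infty\le\osc(R)+|\bar R|=O_p(\rho_N)$.
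\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We first reduce to \eqref{eq:general}. Conditions~\ref{c3}(b) and~\ref{c4}(a) give $N\ll N_*J_*\ll J_*^3$. With Conditions~\ref{c4}(a) and~\ref{c5}(a), this yields
\begin{equation}\label{eq:rate}
N_*^{1/2}\rho_N\lesssim\frac{N_*^{1/2}\log N}{J_*}+\frac{(\log N)^{3/2}}{J_*^{1/2}}\to0.
\end{equation}
Now \eqref{eq:general} follows from Condition~\ref{c5}(b) and $\|a\|_1\lesssim1$.

Assume \eqref{eq:general}. Since $\tilde\sigma(g)\lesssim\|a\|_1$, we have $\rho_N\to0$, and Theorem~\ref{thm:exp} gives
\[
g(\hat M)-g(M^*)=a^T\eta+o_p\{\tilde\sigma(g)\},
\qquad
a^T\eta=\sum_{\{u,v\}\in\mathcal E}\Big(\frac{a_u}{D_u}-\frac{a_v}{D_v}\Big)(Y_{uv}-\E Y_{uv}).
\]
The summands are independent and centered. They are uniformly $o\{\tilde\sigma(g)\}$, because $|a_u|/D_u\le\tilde\sigma(g)D_u^{-1/2}$ and $\min_uD_u\to\infty$. By \eqref{eq:deg}, \eqref{eq:small} and \eqref{eq:general},
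\[
\big|\operatorname{var}(a^T\eta)-\tilde\sigma^2(g)\big|
=2\,\Big|\sum_{\{u,v\}\in\mathcal E}\frac{\sigma_{uv}^2a_ua_v}{D_uD_v}\Big|
\lesssim\frac{\|a\|_1^2}{N_*J_*}\ll\tilde\sigma^2(g).
\]
Lindeberg's central limit theorem gives the first limit in \eqref{eq:clt}.

Finally, $\log\psi'$ is $1$-Lipschitz. Replacing $x^*$ by $\hat x$ thus multiplies each $\sigma_{uv}^2$, and hence $\tilde\sigma^2(g)$, by a factor between $\exp(-2\|\hat x-x^*\|_\infty)$ and $\exp(2\|\hat x-x^*\|_\infty)$. By Theorem~\ref{thm:exp}, $\hat\sigma(g)/\tilde\sigma(g)\to1$ in probability, which gives the second limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
(a) Let $Q$ be the left side of \eqref{eq:gap}. Draw a uniform node $U_A$ from each group $A$, independently. Any row group $A$ and column group $B$ are joined by a path of at most $2/\alpha$ distinct observed blocks, each with at least $\alpha^2NJ$ entries. The Cauchy--Schwarz inequality along this path gives $\E(f_{U_A}-f_{U_B})^2\le2Q/(\alpha^3NJ)$. Multiply by $|A||B|$ and sum over $A$ and $B$. With $i$ running over row nodes, $j$ over column nodes, and $b$ the mean of $f$ over row nodes, we obtain
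\[
\frac{2Q}{\alpha^3}\ge\sum_{i,j}(f_i-f_j)^2=J\sum_i(f_i-b)^2+N\sum_j(f_j-b)^2\ge\sum_ud_u(f_u-b)^2.
\]

(b) Let $\partial A$ be the set of edges leaving $A\subset V$. Cheeger's inequality \citep[Theorem~2.2]{Chung} states that a connected graph has $\lambda\ge h^2/2$, where $h$ is the minimum of $|\partial A|/\min\{\vol(A),\vol(V\setminus A)\}$ over nonempty proper subsets $A$.

Let $A$ contain a fraction $q$ of the rows and a fraction $q'$ of the columns. Passing to the complement if necessary, assume $0<q+q'\le1$. Then $|\partial A|$ is binomial with mean
\[
pNJ(q+q'-2qq')\ge pNJ(q+q')/2\ge pJ|A|/2.
\]
By Chernoff's bound, $|\partial A|\ge pNJ(q+q')/4$ for all such $A$, except with probability at most $\sum_{k\ge1}(2N)^ke^{-pJk/16}\to0$. In particular, the graph is connected. Chernoff's bound also shows that, with probability tending to one, all row degrees are at most $2pJ$ and all column degrees are at most $2pN$. Then $\vol(A)\le2pNJ(q+q')$, so $h\ge1/8$.
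\end{proof}

\section*{Appendix B: Proofs of Supporting Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Hoeffding's lemma and \eqref{eq:deg} give
\begin{equation}\label{eq:mgf}
\E\exp(t\eta_v)\le\exp\{t^2/(8\kappa^2d_v)\},\qquad t\in\R.
\end{equation}
Taking $t=\kappa(2d_v)^{1/2}\xi$ and averaging over a standard normal $\xi$ shows that $\E\exp(\kappa^2d_v\eta_v^2)\le\E\exp(\xi^2/4)=\sqrt2$.

For a fixed node $u$, the variables $\eta_v$ with $v\sim u$ are independent, because they are computed from distinct rows or from distinct columns. Put $H_u=\sum_{v\sim u}d_v^{-1}$. With probability tending to one, simultaneously for all $u$,
\begin{equation}\label{eq:event}
|\eta_u|\lesssim\Big(\frac{\log N}{d_u}\Big)^{1/2},\qquad
\Big|\sum_{v\sim u}\sigma_{uv}^2\eta_v\Big|\lesssim(H_u\log N)^{1/2},\qquad
\sum_{v\sim u}d_v\eta_v^2\le\frac{d_u}{\kappa^2}.
\end{equation}
Indeed, there are at most $2N$ nodes. At each node, the first two bounds, with constant $1/\kappa$, each fail with probability at most $2N^{-2}$ by the sub-Gaussian tail bound. The third fails with probability at most $(\sqrt2/e)^{d_u}\ll N^{-1}$ by Markov's inequality. We work on the event \eqref{eq:event}, where $\|\eta\|_\infty^2\lesssim J_*^{-1}\log N\to0$.

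Define the oracle error $\delta_u$ by the one-dimensional likelihood equation
\begin{equation}\label{eq:oracle}
\sum_{v\sim u}\psi(m^*_{uv}+\delta_u)=\sum_{v\sim u}Y_{uv}.
\end{equation}
At $\delta_u=0$, the right side exceeds the left by $D_u\eta_u$. The left side has derivative $D_u$ at zero, derivative at least $\kappa d_u$ on $[-1,1]$, and second derivative bounded by $d_u$ in absolute value. So for large $N$ there is a solution with $|\delta_u|\le|\eta_u|/\kappa\le1$, and Taylor's formula gives $|\delta_u-\eta_u|\lesssim\eta_u^2$. The vector $y=x^*+\delta$ therefore has the first two required properties.

For the third, \eqref{eq:oracle} and the mean value theorem give
\begin{align*}
F_u(y)&=\sum_{v\sim u}\big\{\psi(m^*_{uv}+\delta_u)-\psi(m^*_{uv}+\delta_u-\delta_v)\big\}
=\sum_{v\sim u}\big\{\sigma_{uv}^2+O(|\delta_u|+|\delta_v|)\big\}\delta_v\\
&=\sum_{v\sim u}\sigma_{uv}^2\eta_v+O\Big(|\eta_u|\sum_{v\sim u}|\eta_v|+\sum_{v\sim u}\eta_v^2\Big).
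\end{align*}
The last bound in \eqref{eq:event} gives $\sum_{v\sim u}\eta_v^2\lesssim d_u/J_*$ and, by the Cauchy--Schwarz inequality, $\sum_{v\sim u}|\eta_v|\lesssim(d_uH_u)^{1/2}$. Since $H_u\le d_u^2/(N_*J_*)$ by \eqref{eq:deg}, we conclude that
\[
|F_u(y)|\lesssim(H_u\log N)^{1/2}+d_u/J_*\le\epsilon_Nd_u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $r$ maximize $l(y+r)$ subject to $\osc(r)\le1$. A maximizer exists, because shift invariance lets us restrict $r$ to $[0,1]^V$. Subtract a degree-weighted median from $r$, so that $\{u:r_u>0\}$ and $\{u:r_u<0\}$ each have volume at most $\vol(V)/2$. For $t\ge0$, let $\mu(t)=\vol\{u:r_u>t\}$. We claim that
\begin{equation}\label{eq:halve}
\mu(t+s)\le\mu(t)/2.
\end{equation}

We may assume $\mu(t)>0$. Put $f_u=\max(r_u-t,0)$ and $T=\sum_ud_u|f_u|>0$. For $0\le\tau\le1$ we have $\osc(r-\tau f)\le\osc(r)$, so the optimality of $r$ gives $f^TF(y+r)\ge0$. Consequently,
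\begin{align*}
\epsilon T&\ge f^T\{F(y)-F(y+r)\}\\
&=\sum_{\{u,v\}\in\mathcal E}(f_u-f_v)\big\{\psi(y_u-y_v+r_u-r_v)-\psi(y_u-y_v)\big\}\\
&\ge\kappa\sum_{\{u,v\}\in\mathcal E}(f_u-f_v)^2\\
&\ge\kappa\lambda\Big\{\sum_ud_uf_u^2-\frac{T^2}{\vol(V)}\Big\}
\ \ge\ \frac{\kappa\lambda T^2}{2\mu(t)}.
\end{align*}
The third line holds because $f_u-f_v$ lies between $0$ and $r_u-r_v$, and the arguments of $\psi$ lie in $[-2c-3,\,2c+3]$. The last line uses \eqref{eq:gap}, the Cauchy--Schwarz bound $T^2\le\mu(t)\sum_ud_uf_u^2$, and $\vol(V)\ge2\mu(t)$. Thus $T\le s\mu(t)/2$. Since $T\ge s\mu(t+s)$, this proves \eqref{eq:halve}.

As $\mu(0)\le NJ$, iterating \eqref{eq:halve} gives $\mu(Ks)<1$, that is, $\max_ur_u\le Ks$. The same argument, with $f_u=\min(r_u+t,0)$ and $\mu(t)=\vol\{u:r_u<-t\}$, gives $\min_ur_u\ge-Ks$. Hence $\osc(r)\le2Ks<1$, and the constraint is inactive. So $y+r$ is a local maximizer of $l$, and a global one by concavity.

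The function $l$ is strictly concave in the differences $x_u-x_v$ along edges, and by connectedness these determine $x$ up to a shift. Therefore $\hat x$ is the unique shift of $y+r$ whose row coordinates sum to zero, and $\osc(\hat x-y)=\osc(r)\le2Ks$.
\end{proof}

\end{document}
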